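\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\esd}{esd}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Subdivision criteria for higher Segal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simplicial object is $2k$-Segal if and only if its edgewise subdivision is lower $(2k-1)$-Segal. More generally, for every endofunctor $F$ of the simplex category and every higher Segal condition, we determine exactly when $X\circ F$ satisfies that condition.
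\end{abstract}

\maketitle

\section{Introduction}

Precomposition with an endofunctor of the simplex category $\Delta$ produces a new simplicial object from a given one. The path spaces arise in this way, as do the edgewise subdivision $\esd$ of Segal and Quillen \cite{segal} and the $r$-fold subdivision $\sd_r$ of B\"okstedt, Hsiang, and Madsen \cite{BHM}. Velcheva \cite{Velcheva} showed that every endofunctor of $\Delta$ is a join of copies of the identity, the order reversal, and the constant functor at $[0]$.

In this note we ask how these constructions interact with the lower and upper $d$-Segal conditions of Dyckerhoff and Kapranov \cite{DK,Poguntke}. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORS} proved that $X$ is $2$-Segal if and only if $\esd(X)$ is Segal. Feller \cite{Feller} proved an analogue for horn filling in simplicial sets, and Hackney and Kock \cite{HK} proved that a simplicial map is culf if and only if its edgewise subdivision is a right fibration. For general $d$, the closest result that we know is Poguntke's path space criterion \cite[Proposition 2.7]{Poguntke}, which extends the case $d=2$ of \cite{DK,GKT}.

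We first state what our result says about the edgewise subdivision. The case $k=1$ of its first assertion is the theorem of \cite{BOORS}.

\begin{thm*}
Let $X$ be a simplicial object in an $\infty$-category and let $k\geq 1$. Then $X$ is $2k$-Segal if and only if $\esd(X)$ is lower $(2k-1)$-Segal, and $X$ is upper $(2k+1)$-Segal if and only if $\esd(X)$ is upper $2k$-Segal.
\end{thm*}

One might expect every endofunctor to translate higher Segal conditions into higher Segal conditions. This fails in exactly one family of cases. Our main result, Theorem~\ref{main}, gives the answer in all cases, and can be summarized as follows.

\begin{thm*}
Let $F$ be a non-constant endofunctor of $\Delta$. Each lower or upper $d$-Segal condition on $X\circ F$ is equivalent to an explicit higher Segal condition on $X$, which depends on $F$ only through its first and last join factors, with one exception. If two consecutive factors of $F$ are both the identity or both the reversal, then the lower $(2k-1)$-Segal condition on $X\circ F$ imposes in addition $k$ conditions on $X_{2k+1}$.
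\end{thm*}

None of the $k$ additional conditions can be omitted, and no collection of higher Segal conditions can replace them (Proposition~\ref{sharp}). For $k=1$ they show that, when $r\geq2$, the subdivision $\sd_r(X)$ is Segal if and only if $X$ is a groupoid object.

We deduce the theorem from a statement about classes of monomorphisms of simplicial sets, so it also has versions for simplicial maps and for lifting properties. In particular, we confirm Feller's expectation \cite[Remark 6.8]{Feller} that the subdivided inner horns generate the $2$-Segal anodyne maps.

Section~\ref{sec:main} contains the definitions and the precise statement, and Section~\ref{sec:proof} the proof. We end with applications and with the examples showing that the exception is necessary.

\section{The main theorem}\label{sec:main}

In this section we describe the endofunctors of $\Delta$ and the higher Segal conditions, and then state the theorem which relates them.

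We take the objects of $\Delta$ to be all non-empty finite linearly ordered sets, and write $\star$ for the join. Let $+$, $-$, and $c$ denote the endofunctors $S\mapsto S$, $S\mapsto S^{\op}$, and $S\mapsto[0]$. By the classification in \cite[\S3]{Velcheva}, every endofunctor of $\Delta$ has the form
\[F(S)=F_1(S)\star\cdots\star F_r(S),\qquad r\geq1,\quad F_1,\dots,F_r\in\{+,-,c\}.\]
We identify $F$ with the word $F_1\cdots F_r$ and write $F^*X=X\circ F$. If $F$ is constant then so is $F^*X$, and it satisfies every condition considered below. We therefore assume throughout that some $F_t$ is not $c$.

\begin{defn}
The functor $F$ \emph{has a repetition} if $F_t=F_{t+1}\neq c$ for some $t$.
\end{defn}

\begin{ex}
The two path spaces are given by the words $c\,+$ and $+\,c$. The edgewise subdivision $\esd$, in the convention of \cite{BOORS}, is given by $\epsilon={-}{+}$, and the opposite convention by ${+}{-}$. None of these has a repetition. The subdivision $\sd_r$ is given by the word ${+}\cdots{+}$ of length $r$, which has a repetition when $r\geq2$.
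\end{ex}

Let $X$ be a simplicial object in an $\infty$-category $\cC$. This setting includes ordinary categories and, by passing to the underlying $\infty$-category, model categories. A proper subset $I$ of $S\in\Delta$ determines a cube
\[X[I\subset S]\colon\quad J\longmapsto X(S\setminus J),\qquad J\subseteq I.\]
The subset $I$ is \emph{gapped} if no two of its elements are adjacent in $S$. We use the formulation of the higher Segal conditions from \cite{HL}; see also \cite[Definition 4]{Hackney}. It is equivalent to the one by triangulations of cyclic polytopes, by work of Walde \cite{Walde} and Poguntke \cite{Poguntke}.

\begin{defn}\label{segal}
Let $k\geq0$, and consider the gapped subsets $I\subset[n]$ of cardinality $k+1$, for all $n$. The object $X$ is
\begin{itemize}
\item \emph{lower $(2k-1)$-Segal}, for $k\geq1$, if $X[I\subset[n]]$ is cartesian for all such $I$;
\item \emph{lower $2k$-Segal} if it is cartesian whenever $0\notin I$;
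\item \emph{upper $2k$-Segal} if it is cartesian whenever $n\notin I$;
\item \emph{upper $(2k+1)$-Segal} if it is cartesian whenever $0,n\notin I$.
\end{itemize}
We denote these conditions by $L_{2k-1}$, $L_{2k}$, $U_{2k}$, and $U_{2k+1}$. We call $X$ \emph{$2k$-Segal} if it satisfies $L_{2k}$ and $U_{2k}$.
\end{defn}

The usual Segal condition is $L_1$. For a simplicial map $X\to X'$ we make the same definitions, asking instead that the $(k+2)$-cube $X[I\subset[n]]\to X'[I\subset[n]]$ be cartesian.

The additional conditions involve the subsets
\[I_{k,j}=\{1,3,\dots,2j-1\}\cup\{2j,2j+2,\dots,2k\}\subset[2k+1],\qquad 1\leq j\leq k,\]
each of which has $k+1$ elements and exactly one adjacent pair.

\begin{thm}\label{main}
Let $X$ be a simplicial object in an $\infty$-category, let $F=F_1\cdots F_r$ be a non-constant endofunctor of $\Delta$, and let $w$ be one of the conditions of Definition~\ref{segal}. Then $F^*X$ satisfies $w$ if and only if both of the following hold.
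\begin{enumerate}
\item The object $X$ satisfies the conditions in row $(F_1,F_r)$ and column $w$ of this table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccc}
 & L_{2k-1} & L_{2k} & U_{2k} & U_{2k+1}\\ \hline
(+,+) & L_{2k-1} & L_{2k} & U_{2k} & U_{2k+1}\\
(-,-) & L_{2k-1} & U_{2k} & L_{2k} & U_{2k+1}\\
(-,+) & L_{2k},\,U_{2k} & L_{2k},\,U_{2k} & U_{2k+1} & U_{2k+1}\\
(+,-) & L_{2k},\,U_{2k} & U_{2k+1} & L_{2k},\,U_{2k} & U_{2k+1}\\
(c,+) & L_{2k} & L_{2k} & U_{2k+1} & U_{2k+1}\\
(c,-) & L_{2k} & U_{2k+1} & L_{2k} & U_{2k+1}\\
(+,c) & U_{2k} & U_{2k+1} & U_{2k} & U_{2k+1}\\
(-,c) & U_{2k} & U_{2k} & U_{2k+1} & U_{2k+1}\\
(c,c) & U_{2k+1} & U_{2k+1} & U_{2k+1} & U_{2k+1}
\end{array}
\]
\item If $w=L_{2k-1}$ and $F$ has a repetition, then the cube $X[I_{k,j}\subset[2k+1]]$ is cartesian for each $1\leq j\leq k$.
\end{enumerate}
The same statement holds for simplicial maps.
\end{thm}

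\begin{ex}
The row $(-,+)$ contains the first theorem of the introduction. It also shows that $\esd(X)$ is lower $(2k-1)$-Segal as soon as it is lower $2k$-Segal. The rows $(c,+)$, $(+,c)$, and $(c,c)$ contain the path space criterion. For maps, the entry in row $(-,+)$ and column $U_0$ says that $f$ is cartesian on inner face maps if and only if $\esd(f)$ is cartesian on all face maps but the last. This is the criterion of \cite{HK}, expressed in terms of face maps.
\end{ex}

\section{Proof of the main theorem}\label{sec:proof}

We encode each cube by a generalized horn, and each horn by a word. One implication is proved by building subdivided horns out of ordinary generalized horns. The other is proved by retractions, a method that we take from \cite{BOORS} and \cite{Feller}.

\subsection*{Patterns and closed classes}

A \emph{pattern} is a word in the letters $\xx$ and $\oo$ in which both letters occur. We identify a pattern $P$ with the pair $(S,I)$, where $S$ is its ordered set of positions and $I$ is the set of positions of $\xx$. It determines an inclusion
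\[\lambda_P\colon\ \Lambda[P]=\bigcup_{i\in I}\Delta^{S\setminus i}\hookrightarrow\Delta^S.\]
We identify the faces of $\Delta^S$ with non-empty subsets of $S$, so that a face lies in $\Lambda[P]$ exactly when it does not contain $I$. The ordinary horns are the patterns with a single $\oo$. We also write
\[F\lambda_P\colon\ \bigcup_{i\in I}\Delta^{F(S\setminus i)}\hookrightarrow\Delta^{F(S)}.\]
The set $F(S)$ consists of one \emph{copy} of each element of $S$ in each non-constant factor, and one further vertex for each factor $c$. If $A_i$ is the set of copies of $i$, then $F(S\setminus i)=F(S)\setminus A_i$.

We say that $P$ \emph{contains} a pattern $w$ if $w$ is obtained from $P$ by deleting letters. We write $P\succeq w$ if moreover $P$ begins with $\oo$ whenever $w$ does, and ends with $\oo$ whenever $w$ does. This relation is transitive. We reuse the names of the Segal conditions for the following \emph{Segal words}:
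\[L_{2k-1}=\xx(\oo\xx)^k,\quad L_{2k}=(\oo\xx)^{k+1},\quad U_{2k}=(\xx\oo)^{k+1},\quad U_{2k+1}=(\oo\xx)^{k+1}\oo.\]
For each of them, the patterns $P\succeq w$ with exactly $k+1$ letters $\xx$ are the pairs $I\subset[n]$ occurring in the condition of the same name. Note that $U_{2k+1}\succeq L_{2k},U_{2k}$ and, for $k\geq1$, that $L_{2k},U_{2k}\succeq L_{2k-1}$. The pattern of $I_{k,j}\subset[2k+1]$ is
\[H_{k,j}=(\oo\xx)^j(\xx\oo)^{k+1-j}.\]

\begin{defn}
A class $\cA$ of monomorphisms of simplicial sets is \emph{closed} if it contains the isomorphisms and is stable under composition, pushout, and retracts. It is \emph{cancellative} if in addition $f,gf\in\cA$ implies $g\in\cA$ for all composable monomorphisms $f,g$. We say that $\cA$ \emph{satisfies} a pattern $w$ if $\lambda_P\in\cA$ for all $P\succeq w$, and that $F^*\cA$ \emph{satisfies} $w$ if $F\lambda_P\in\cA$ for all $P\succeq w$.
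\end{defn}

\begin{ex}\label{classes}
Let $X$ be a simplicial object in $\cC$. The Yoneda embedding preserves and reflects limits, so we may assume that $\cC$ is complete. For a simplicial set $K$ put $X(K)=\lim_{\Delta^n\to K}X_n$. This construction takes pushouts along monomorphisms to pullbacks. Hence the class $\cA_X$ of monomorphisms $K\to L$ for which $X(L)\to X(K)$ is an equivalence is closed and cancellative.

A finite union of faces of a simplex is the homotopy colimit of the diagram of their intersections. So, for $P=(S,I)$, we have $\lambda_P\in\cA_X$ if and only if $X[I\subset S]$ is cartesian, and $F\lambda_P\in\cA_X$ if and only if $(F^*X)[I\subset S]$ is cartesian.

The same remarks apply to a simplicial map $X\to X'$, using the class of monomorphisms for which $X(L)\to X(K)\times_{X'(K)}X'(L)$ is an equivalence. Finally, every weakly saturated class of monomorphisms is closed, although it need not be cancellative.
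\end{ex}

Let $w$ be a Segal word with $k+1$ letters $\xx$. Let $F[w]$ consist of the Segal words in row $(F_1,F_r)$ and column $w$ of the table, together with $H_{k,1},\dots,H_{k,k}$ if $w=L_{2k-1}$ and $F$ has a repetition. We shall prove the following.

\begin{thm}\label{closed}
Let $\cA$ be a closed class, $F$ a non-constant endofunctor of $\Delta$, and $w$ a Segal word. Then $F^*\cA$ satisfies $w$ if and only if $\cA$ satisfies every word in $F[w]$.
\end{thm}

The table is generated by a simple rule. Apply $F$ to the set of positions of $w$. Call the left end \emph{free} if the first vertex of the result is a copy of a letter $\xx$, and the right end \emph{free} if the last vertex is. Then the Segal words in $F[w]$ are
\begin{enumerate}
\item[(i)] $U_{2k+1}$, if neither end is free;
\item[(ii)] $L_{2k}$, if only the right end is free;
\item[(iii)] $U_{2k}$, if only the left end is free;
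\item[(iv)] $L_{2k}$ and $U_{2k}$, if both ends are free and $F_1\neq F_r$;
\item[(v)] $L_{2k-1}$, if both ends are free and $F_1=F_r$.
\end{enumerate}
In case (iv) the first and last vertices are copies of the same letter of $w$. In case (v) they are copies of the two ends of $w$, so $w=L_{2k-1}$.

\subsection*{Four lemmas}

The first lemma is a standard manipulation of generalized horns. We use it for a general $F$ and for $F=+$, in which case $F\lambda_P=\lambda_P$.

\begin{lem}\label{basic}
Let $\cA$ be a closed class and $w$ a pattern.
\begin{enumerate}
\item[(a)] Let $p,q$ be words such that $pq$ is a pattern and $F\lambda_{pq}\in\cA$. If $F\lambda_{p\xx q}\in\cA$, then $F\lambda_{p\oo q}\in\cA$. The converse holds if $\cA$ is cancellative.
\item[(b)] If $F\lambda_P\in\cA$ for every $P$ which contains $w$ and has as many letters $\oo$ as $w$, then $F\lambda_P\in\cA$ for every $P$ which contains $w$.
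\item[(c)] If $\cA$ is cancellative and $F\lambda_P\in\cA$ for every $P\succeq w$ with as many letters $\xx$ as $w$, then $F^*\cA$ satisfies $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p\oo q=(S,I)$, and let $e$ be the position between $p$ and $q$. The domain of $F\lambda_{p\xx q}$ is the union of the domain of $F\lambda_{p\oo q}$ with $\Delta^{F(S\setminus e)}$, and these two intersect in the domain of $F\lambda_{pq}$. Thus $F\lambda_{p\oo q}$ is a pushout of $F\lambda_{pq}$ followed by $F\lambda_{p\xx q}$, which gives (a).

For (b), induct on the number of letters $\oo$. If $P$ has more of them than $w$, write $P=p\oo q$ with $pq$ containing $w$, and apply (a) to $pq$ and $p\xx q$. For (c), induct on the number of letters $\xx$. If $P\succeq w$ has more of them than $w$, write $P=p\xx q$ with $pq$ containing $w$. Then $pq\succeq w$ and $p\oo q\succeq w$, and the converse in (a) applies.
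\end{proof}

\begin{lem}\label{filter}
Let $(A_i)_{i\in I}$ be a non-empty family of disjoint non-empty subsets of $T\in\Delta$, such that $O=T\setminus\bigcup_iA_i$ is non-empty. For $t=(t_i)\in\prod_iA_i$, put
\[T_t=O\cup\bigcup_{i\in I}\{a\in A_i: a\geq t_i\},\qquad Q_t=(T_t,\{t_i\}_{i\in I}).\]
Then the inclusion of $K=\bigcup_i\Delta^{T\setminus A_i}$ in $\Delta^T$ is a finite composite of pushouts of the maps $\lambda_{Q_t}$.
\end{lem}

\begin{proof}
Order $\prod_iA_i$ componentwise, and list its elements so that $t'$ precedes $t$ whenever $t'>t$. Adjoin the simplices $\Delta^{T_t}$ to $K$ in this order; the last one is $\Delta^T$. It suffices to check that $\Delta^{T_t}$ meets the previous stage in $\Lambda[Q_t]$.

Let $V\subseteq T_t$ be a face. If $V$ contains every $t_i$, then $V$ is not in $K$, and $V\subseteq T_{t'}$ forces $t'\leq t$. So $V$ is not in the previous stage. Suppose that $V$ omits some $t_i$. Then either $V$ is disjoint from some $A_i$ and lies in $K$, or $t'=(\min(V\cap A_i))_{i\in I}$ satisfies $t'>t$ and $V\subseteq T_{t'}$. In both cases $V$ is in the previous stage.
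\end{proof}

The next lemma removes the restrictions on the first and last letters when both even conditions hold. For $k=1$ it is closely related to the path space criterion of \cite{Feller}.

\begin{lem}\label{ends}
Let $\cA$ be a closed class which satisfies $L_{2k}$ and $U_{2k}$. Then $\lambda_Q\in\cA$ for every pattern $Q$ containing $L_{2k}$ or $U_{2k}$.
\end{lem}

\begin{proof}
Reversing words exchanges $L_{2k}$ and $U_{2k}$, so by symmetry we may assume that $Q=(S,I)$ contains $U_{2k}$. We induct on the number $m$ of letters which follow the last $\oo$ of $Q$. If $m=0$, then $Q\succeq U_{2k}$. If $m>0$, then $Q$ contains $U_{2k}\xx=\xx L_{2k}$, so we are done if $Q$ begins with $\oo$.

It remains to treat $Q=\xx W\xx$, where $\xx W$ contains $U_{2k}$ and $W\xx$ contains $L_{2k}$. Let $a=\min S$, $z=\max S$, and $I_0=I\setminus\{a,z\}$. Form $S'$ by adjoining a new least element $a'$ to $S$, and let $K\subset\Delta^{S'}$ consist of the faces containing neither $I$ nor $I_0\cup\{a'\}$. The faces outside $K$ all contain $I_0$, and they are of three kinds: those containing $a'$ but not $a$, those containing $a'$ and $a$ but not $z$, and those containing $a$ and $z$. Adjoining them in this order expresses $K\hookrightarrow\Delta^{S'}$ as a composite of pushouts of the horn inclusions for
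\begin{align*}
(S'\setminus a,\ I_0\cup\{a'\})&=\xx W\oo,\\
(S'\setminus z,\ I_0\cup\{a',a\})&=\xx\xx W,\\
(S',\ I)&=\oo\xx W\xx.
\end{align*}
We have $\xx W\oo\succeq U_{2k}$ and $\oo\xx W\xx\succeq L_{2k}$. The pattern $\xx\xx W$ contains $U_{2k}$ and has $m-1$ letters after its last $\oo$. Hence $K\hookrightarrow\Delta^{S'}$ lies in $\cA$.

The inclusion $S\subset S'$ takes $\Lambda[Q]$ into $K$. Let $\rho\colon S'\to S$ be the retraction with $\rho(a')=a$. If $\rho(V)\supseteq I$, then $V$ contains $I_0$ and one of $a,a'$, as well as $z$, so $V$ is not in $K$. Thus $\rho$ takes $K$ into $\Lambda[Q]$, and $\lambda_Q$ is a retract of $K\hookrightarrow\Delta^{S'}$.
\end{proof}

The last lemma reduces each condition $H_{k,j}$ to a single cube. Its proof adapts that of Hackney's Wiggle Lemma \cite[\S2]{Hackney}.

\begin{lem}\label{single}
Let $\cA$ be a cancellative closed class which satisfies $U_{2k+1}$ and contains $\lambda_{H_{k,j}}$. Then $\cA$ satisfies $H_{k,j}$.
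\end{lem}

\begin{proof}
By Lemma~\ref{basic}(c), it suffices to consider $P\succeq H_{k,j}$ with $k+1$ letters $\xx$. If the $j$th and $(j+1)$st of these are not adjacent, then $P\succeq U_{2k+1}$. Suppose that they are adjacent, and induct on the length of $P$. If $P\neq H_{k,j}$, then $P$ has two adjacent letters $\oo$. Deleting one gives a pattern $P'$ of the same kind, with $\lambda_{P'}\in\cA$ by induction. For each factorization $P'=p\xx q$, two applications of Lemma~\ref{basic}(a) give
\[\lambda_{p\oo\xx q}\in\cA\iff\lambda_{p\xx\xx q}\in\cA\iff\lambda_{p\xx\oo q}\in\cA.\]
So among the patterns obtained by inserting one $\oo$ into $P'$, either all or none give maps in $\cA$. One of these patterns is $P$. Another is obtained by separating the adjacent pair of letters $\xx$, and that one is $\succeq U_{2k+1}$.
\end{proof}

\subsection*{The two implications}

\begin{proof}[Proof of Theorem~\ref{closed}]
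Suppose first that $\cA$ satisfies every word in $F[w]$, and let $P=(S,I)\succeq w$. Apply Lemma~\ref{filter} to $T=F(S)$, with $A_i$ the set of copies of $i\in I$. It suffices to show that $\lambda_Q\in\cA$ for each $Q=Q_t$.

If the left end is not free, then the first vertex of $F(S)$ comes from a factor $c$ or is a copy of an end letter $\oo$ of $P$. It therefore lies in $O$, and $Q$ begins with $\oo$. Likewise, $Q$ ends with $\oo$ if the right end is not free. We claim:
\begin{equation}\label{claim}
\text{$Q$ contains a Segal word in $F[w]$, or $Q\succeq H_{k,j}$ for some $H_{k,j}\in F[w]$.}
\end{equation}
The claim suffices. Indeed, if $Q$ contains a Segal word $v\in F[w]$, then $Q\succeq v$ in cases (i), (ii), (iii), and (v), by what we just observed, and Lemma~\ref{ends} applies in case (iv).

To prove the claim, choose $S_0\subseteq S$ spelling $w$. Call the $k+1$ vertices $t_i$, for $i\in I\cap S_0$, the \emph{chosen} vertices. They lie in $F(S_0)$. Together with $O\cap F(S_0)$ they spell a word $Q_0$ which is contained in $Q$.

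Every join factor of $F(S_0)$ meets $O$, and $w$ has no adjacent letters $\xx$. Hence a maximal interval of $F(S_0)$ disjoint from $O$ is either a single vertex, or consists of the last vertex of one factor and the first vertex of the next. In particular, $Q_0$ begins with $\xx$ only if the first vertex of $F(S_0)$ is chosen, and similarly at the other end.

Suppose that $Q_0$ has no adjacent letters $\xx$. It begins with $\oo$ unless the left end is free, and it ends with $\oo$ unless the right end is free. In case (iv) it begins or ends with $\oo$, since only one copy of each letter is chosen. In each of the five cases, then, $Q_0$ contains a Segal word in $F[w]$.

Suppose instead that $Q_0$ has two adjacent letters $\xx$. They are the last vertex of a factor $F_s$ and the first vertex of $F_{s+1}$, both non-constant. If $F_s\neq F_{s+1}$, they would be copies of the same element and could not both be chosen. So $F_s=F_{s+1}$, and they are copies of the two ends of $w$. Thus $F$ has a repetition and $w=L_{2k-1}$. No other copy of an end of $w$ is chosen. Therefore $Q_0$ has no other adjacent pair of letters $\xx$, and it begins and ends with $\oo$. It follows that $Q$ contains some $H_{k,j}$. There are now three possibilities.
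\begin{itemize}
\item If $Q$ begins and ends with $\oo$, then $Q\succeq H_{k,j}$.
\item If $Q$ begins with $\xx$, then the left end is free and we are in case (iii), (iv), or (v). The word $Q$ contains $\xx H_{k,j}$, hence $U_{2k}$, hence $L_{2k-1}$.
\item If $Q$ ends with $\xx$, then we are in case (ii), (iv), or (v). The word $Q$ contains $H_{k,j}\xx$, hence $L_{2k}$, hence $L_{2k-1}$.
\end{itemize}
This proves \eqref{claim} and the first implication.

Conversely, suppose that $F^*\cA$ satisfies $w$. Let $v\in F[w]$ and $Q=(S,I)\succeq v$. We construct a pattern $P=(S',I)\succeq w$, where $S'$ is the set $S$ with a possibly different order, and order-preserving maps
\[S\xrightarrow{\ \sigma\ }F(S')\xrightarrow{\ \rho\ }S,\qquad\rho\sigma=\mathrm{id},\]
such that $\sigma$ sends each element to one of its copies and $\rho^{-1}(i)=\{\sigma(i)\}$ for $i\in I$. Then $\sigma$ takes $S\setminus i$ into $F(S'\setminus i)$, and $\rho$ takes $F(S'\setminus i)$ into $S\setminus i$. So $\lambda_Q$ is a retract of $F\lambda_P$, and it lies in $\cA$.

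In the first three constructions below, $\sigma$ identifies $S$ with an interval of $F(S')$. The map $\rho$ sends everything before that interval to $\min S$ and everything after it to $\max S$. The condition on $\rho$ holds provided that $Q$ begins with $\oo$ if there are vertices before the interval, and ends with $\oo$ if there are vertices after it.

\emph{The case $v=U_{2k+1}$.} Choose a non-constant factor $F_s$. Let $P$ be $Q$ if $F_s=+$, and the reverse of $Q$ if $F_s=-$. Then $P\succeq U_{2k+1}\succeq w$. Let $\sigma$ be the inclusion of the $s$th factor. The pattern $Q$ begins and ends with $\oo$, as required.

\emph{The cases $v=L_{2k}$ and $v=U_{2k}$.} If $v=L_{2k}$, then the right end is free. If $F_r=+$, then $w$ ends with $\xx$, and we take $P=Q\succeq L_{2k}\succeq w$. If $F_r=-$, then $w$ begins with $\xx$, and we take for $P$ the reverse of $Q$, so that $P\succeq U_{2k}\succeq w$. Let $\sigma$ be the inclusion of the last factor. There are no vertices after it, and $Q$ begins with $\oo$. The case $v=U_{2k}$ is symmetric and uses the first factor.

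\emph{The case $v=H_{k,j}$.} Here $w=L_{2k-1}$ and $F_s=F_{s+1}\neq c$ for some $s$. Write $Q=Q_1Q_2$, where $Q_1$ contains $(\oo\xx)^j$ and $Q_2$ contains $(\xx\oo)^{k+1-j}$. The rotated word $Q_2Q_1$ contains $(\xx\oo)^{k+1-j}(\oo\xx)^j$, and hence $L_{2k-1}$. Let $P$ be $Q_2Q_1$ if $F_s=+$, and its reverse if $F_s=-$; in both cases $P\succeq w$. The factors $s$ and $s+1$ of $F(S')$ together read
\[Q_2\,\underbrace{Q_1\,Q_2}_{Q}\,Q_1,\]
and we let $\sigma$ be the inclusion of the indicated interval. Again $Q$ begins and ends with $\oo$.

\emph{The case $v=L_{2k-1}$.} Here $w=v$ and $F_1=F_r\neq c$. Let $P$ be $Q$ or its reverse, chosen so that the first and last factors of $F(S')$ read $Q$. If $r=1$ there is nothing more to do. Otherwise choose $e\in S\setminus I$. Let $\sigma(a)$ be the copy of $a$ in the first factor if $a\leq e$, and in the last factor if $a>e$. Let $\rho$ be $a\mapsto\min(a,e)$ on the first factor, $a\mapsto\max(a,e)$ on the last factor, and constant at $e$ on the others. These maps have the required properties.
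\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cA$ be the cancellative closed class associated in Example~\ref{classes} to the given simplicial object or map. By Lemma~\ref{basic}(c), a condition of Definition~\ref{segal} holds for $X$ if and only if $\cA$ satisfies the corresponding word, and it holds for $F^*X$ if and only if $F^*\cA$ does. Every entry of the table implies $U_{2k+1}$. So, given (1), Lemma~\ref{single} shows that $\cA$ satisfies $H_{k,j}$ if and only if $X[I_{k,j}\subset[2k+1]]$ is cartesian. The result now follows from Theorem~\ref{closed}.
\end{proof}

\section{Further examples}

We apply the results to the two classical subdivisions, and then show that condition (2) of Theorem~\ref{main} cannot be weakened.

\begin{ex}
The sphere $\Delta^k/\partial\Delta^k$, for $k\geq1$, is $2k$-Segal but not lower $(2k-1)$-Segal; see the introduction of \cite{Hackney}. By Theorem~\ref{main}, its edgewise subdivision is lower $(2k-1)$-Segal, and so are all its iterated edgewise subdivisions, which are given by the words ${-}{+}\cdots{-}{+}$.
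\end{ex}

Following \cite{Feller}, a \emph{$2$-Segal horn} is the union of all faces of $\Delta^n$ except two whose indices are not adjacent modulo $n+1$. The \emph{$2$-Segal anodyne} maps form the weakly saturated class generated by the inclusions of these horns. Feller proves, using a model structure, that a simplicial set has fillers for them if and only if its edgewise subdivision is a quasi-category. The following stronger statement is the one expected in \cite[Remark 6.8]{Feller}.

\begin{cor}
The maps $\epsilon\lambda_P$, where $P$ ranges over the inner horns, generate the class of $2$-Segal anodyne maps. In particular, a map $p$ of simplicial sets has the right lifting property with respect to the $2$-Segal horn inclusions if and only if $\esd(p)$ is an inner fibration.
\end{cor}

\begin{proof}
Let $\cA$ be a weakly saturated class of monomorphisms. The inner horns are the patterns with one $\oo$ which contain $L_1=\xx\oo\xx$. By Lemma~\ref{basic}(b), $\cA$ contains the maps in the statement if and only if $\epsilon^*\cA$ satisfies $L_1$. By Theorem~\ref{closed}, this holds if and only if $\cA$ satisfies $L_2$ and $U_2$. The $2$-Segal horns are the patterns with two letters $\oo$ which contain $L_2$ or $U_2$. By Lemmas~\ref{ends} and~\ref{basic}(b), $\cA$ satisfies $L_2$ and $U_2$ if and only if it contains their inclusions. The last assertion follows because lifting problems of $\lambda_P$ against $\esd(p)$ correspond to lifting problems of $\epsilon\lambda_P$ against $p$.
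\end{proof}

It is known that $\sd_2$ does not preserve nerves of categories; see \cite[\S5]{FV}. We can say exactly when the result is Segal. Recall that $X$ is a \emph{groupoid object} if $X_n\to X(\Lambda^n_i)$ is an equivalence for all $n\geq2$ and $0\leq i\leq n$ \cite[\S6.1.2]{HTT}.

\begin{cor}\label{bhm}
Let $r\geq2$.
\begin{enumerate}
\item[(a)] A simplicial set $X$ is a Kan complex if and only if $\sd_r(X)$ is a quasi-category.
\item[(b)] A simplicial object $X$ is a groupoid object if and only if $\sd_r(X)$ is Segal.
\item[(c)] For $d\geq0$, a simplicial object $X$ is both lower and upper $d$-Segal if and only if $\sd_r(X)$ is.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Lemma~\ref{basic}(b) and Theorem~\ref{closed}, $\sd_r(X)$ is a quasi-category if and only if $X$ has fillers for all $P\succeq\xx\oo\xx$ and all $P\succeq H_{1,1}=\oo\xx\xx\oo$. A Kan complex has fillers for every pattern, by Lemma~\ref{basic}(b).

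Conversely, suppose that $X$ has these fillers. Then it is a quasi-category. An edge $f\colon y\to z$ determines a map from $\Lambda[\oo\xx\xx\oo]=\Delta^{\{0,1,3\}}\cup\Delta^{\{0,2,3\}}$ to $X$, given by $s_1f$ on the first triangle and $s_0f$ on the second. The edge $\{1,2\}$ of a filler is a morphism $g\colon z\to y$. The faces $\{0,1,2\}$ and $\{1,2,3\}$ show that $g$ is inverse to $f$ in the homotopy category. A quasi-category whose homotopy category is a groupoid is a Kan complex \cite{Joyal}.

(b) By Theorem~\ref{main}, $\sd_r(X)$ is Segal if and only if $X$ is Segal and $\lambda_{\oo\xx\xx\oo}\in\cA_X$. A groupoid object has both properties, by Lemma~\ref{basic}(a) and (b).

For the converse, the Yoneda embedding lets us assume that $X$ is a Segal space. The construction in (a) shows that every morphism of $X$ is invertible in its homotopy category. The maps $X_2\to X(\Lambda^2_0)$ and $X_2\to X(\Lambda^2_2)$ are given on fibers by composition with a morphism, so they are equivalences. For $n\geq3$, apply Lemma~\ref{basic}(a) with $p=\oo\xx$ and $q=\xx^{n-2}$. Since $p\oo q\succeq L_1$, induction on $n$ gives $\lambda_{\oo\xx^n}\in\cA_X$. The horns $\xx^n\oo$ are symmetric, and the inner horns are $\succeq L_1$.

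(c) This is the row $(+,+)$ of the table. When $d=2k-1$, condition (2) follows from the upper $d$-Segal condition, because $H_{k,j}\succeq U_{2k-1}$.
\end{proof}

Finally, we turn to the necessity of the additional conditions. Here simplicial sets are regarded as simplicial objects in the category of sets.

\begin{prop}\label{sharp}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] For each $1\leq j\leq k$ there is a lower $(2k-1)$-Segal simplicial set $X$ such that $X[I_{k,i}\subset[2k+1]]$ is cartesian for all $i\neq j$, but not for $i=j$.
\item[(b)] If $F$ has a repetition, then the class of simplicial sets $X$ for which $F^*X$ is lower $(2k-1)$-Segal is not defined by any collection of lower and upper $d$-Segal conditions.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=(S,I)$ and $Q=(T,J)$ be patterns with $|J|\geq3$. Every edge of $\Delta^T$ lies in $\Lambda[Q]$, so a map $\Lambda[Q]\to\Lambda[P]\subset\Delta^S$ is the restriction of a unique order-preserving map $g\colon T\to S$. It has at most one extension $\Delta^T\to\Lambda[P]$, and it fails to have one exactly when $g(T)\supseteq I$. In that case, since $g(T\setminus t)\not\supseteq I$ for $t\in J$, each $t\in J$ is the only preimage of some element of $I$. We conclude that $\Lambda[P]$ has unique fillers for $Q$ in each of the following situations:
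\begin{itemize}
\item $|J|>|I|$;
\item $|J|=|I|$, and for some $j$ the $j$th and $(j+1)$st letters $\xx$ are adjacent in $P$ but not in $Q$.
\end{itemize}
In the second situation, an $\oo$ lying between those two letters of $Q$ would have no possible image under $g$. On the other hand, the identity of $\Lambda[P]$ never extends over $\Delta^S$.

For (a) with $k\geq2$, these observations show that $X=\Lambda[H_{k,j}]$ has the stated properties. For $k=1$ take $X=\Delta^1$, which is Segal but not a groupoid, and use Corollary~\ref{bhm}(b).

For (b), put $Z=\Lambda[U_{2k-1}]$ if $k\geq2$, and let $Z$ be the nerve of a non-trivial group if $k=1$. Then $Z$ has unique fillers for every pattern with $k+1$ letters $\xx$, so $F^*Z$ is lower $(2k-1)$-Segal by Theorem~\ref{main}. However, $Z$ is not upper $(2k-1)$-Segal. Every Segal word $v$ with at most $k$ letters $\xx$ has $U_{2k-1}\succeq v$, so $Z$ satisfies none of the corresponding conditions.

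A collection of conditions defining the class could therefore involve only Segal words with at least $k+1$ letters $\xx$. All such words are $\succeq L_{2k-1}$, so the simplicial sets in (a) would belong to the class. By Theorem~\ref{main}, they do not.
\end{proof}

\end{document}
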